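# Optimal strong equilibria in flow allocation games: a short proof by prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertschinger, Hoefer and Schmand proved that every unit-ranking flow allocation game has a strong equilibrium of maximum total flow, computable in polynomial time and representable in polynomial space. We give a half-page proof on the original graph. It assigns a price to every player so that unsaturated edges lead to lower prices. The highest-priced member of a coalition then never gains from a deviation. The optimal flow and the prices can be obtained from at most $n$ ordinary maximum-flow computations, so the strongly polynomial version of the theorem does not need Tardos's minimum-cost circulation theorem.

## 1. The theorem

A *unit-ranking game* [1] consists of a digraph $G=(V,E)$ with $n$ vertices (the players) and $m$ edges, supplies $b_v\in\mathbb N_0$, and capacities $c_e\in\mathbb N_0$. Numbers are encoded in binary. Let $E^+(v)$ and $E^-(v)$ be the edges leaving and entering $v$, and put $c_v^+=\sum_{e\in E^+(v)}c_e$. For $x\in\mathbb R^E$, the *assets* and the *balance* of $v$ are

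$$
y_v(x)=b_v+\sum_{e\in E^-(v)}x_e,
\qquad
s_v(x)=y_v(x)-\sum_{e\in E^+(v)}x_e .
$$

A *strategy* of $u$ is a family of nondecreasing functions $a_e:\mathbb N_0\to\{0,\dots,c_e\}$, one for each $e\in E^+(u)$, with $\sum_{e\in E^+(u)} a_e(y)=\min\{y,c_u^+\}$ for all $y$.

A *feasible flow* of a strategy profile is a vector $x$ with $x_e=a_e(y_u(x))$ for every edge $e=(u,v)$. The outcome of the profile is its coordinatewise greatest feasible flow, called the *clearing state*. (Its existence [2] is part of the definition of the game.) If the clearing state is $x$, the *total flow* is $\sum_e x_e$, and the *utility* of $v$ is its outflow, $\min\{y_v(x),c_v^+\}$.

A profile is a *strong equilibrium* if no nonempty coalition can change its strategies so that the utility of every member strictly increases.

**Theorem** (Bertschinger, Hoefer and Schmand [1, §4.1]). *Every unit-ranking game has a strong equilibrium that maximizes the total flow over all profiles. It can be computed in polynomial time, even strongly polynomial time, and represented in polynomial space.*

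## 2. Previous work and what is new

The simplest proof I know of is the original one [1]. It has four parts.

1. It enlarges $G$ to a circulation network, proves that feasible flows extend to circulations there, and translates the objective.
2. It computes a maximum circulation by Tardos's algorithm [3].
3. It turns this circulation into threshold strategies.
4. From a profitable deviation, it traces increased payments backwards, through members and non-members of the coalition, until they close a cycle. This cycle would enlarge the circulation.

Hoefer and Wilhelmi [4] extended the existence result to general threshold strategies. They showed that every profile with a Pareto-optimal clearing state is a strong equilibrium, and that a strong equilibrium can be reached by polynomially many coalitional deviations.

The present proof differs as follows.

- **One implication replaces parts 1 and 4.** A consequence of complementary slackness, $(\ast)$ below, both identifies the clearing state and rules out deviations. There is no circulation network, no correspondence lemma, no backward tracing and no augmentation. A deviation is refuted by looking at one edge.
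- **Tardos's theorem is not needed.** Section 3 gets polynomial time from textbook linear programming. Section 4 replaces linear programming by maximum flows and gets strongly polynomial time.
- **The conclusion is sharper.** The prices name in advance a member of each coalition who gains from none of its deviations (Section 5).

Several ingredients are borrowed. The strategies are those of [1], as is the observation that a non-deviator pays more only if it has more. Linear programs for clearing without the pro-rata rule are studied in [5]. Dual multipliers have been used to rank banks under proportional payments [6] and to find hierarchies in digraphs [7, 8]. Section 4 specializes the classical primal–dual method [9]. What I have not seen before is the use of these prices to certify a strong equilibrium.

## 3. The proof

We use two standard facts [10]. The first is linear programming duality with complementary slackness. The second is that if $A$ is the incidence matrix of a digraph and $b,c\ge0$ are integral, then a linear objective has an integral maximizer on $\{x: Ax\le b,\ 0\le x\le c\}$, and one can be found in polynomial time.

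**Step 1: prices.** Every feasible flow of every profile satisfies the constraints of

$$
\max\ \sum_e x_e
\quad\text{subject to}\quad
0\le x\le c,\qquad s_v(x)\ge0\quad(v\in V).
\tag{P}
$$

Compute an integral optimum $f$ of (P). Let $(h,z)$ be an optimum of the dual program,

$$
\min\ \sum_v b_vh_v+\sum_e c_ez_e
\quad\text{subject to}\quad
h,z\ge0,\qquad h_u-h_v+z_e\ge1\quad(e=(u,v)\in E).
$$

Call $h_v$ the *price* of $v$. If $e=(u,v)$ has $f_e<c_e$, complementary slackness gives $z_e=0$. Hence $h_u\ge h_v+1>0$, and complementary slackness now gives $s_u(f)=0$. So

$$
f_e<c_e\quad\Longrightarrow\quad h_u>h_v\ \text{ and }\ s_u(f)=0 .
\tag{$\ast$}
$$

**Step 2: the profile.** Each player passes twice through its outgoing edges in a fixed order, paying as long as its assets last. The first pass fills each edge $e$ up to $f_e$, and the second up to $c_e$. This *two-pass profile* is described by $f$, so it has polynomial size.

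With assets $y_u(f)$, player $u$ completes the first pass, since $s_u(f)\ge0$. By $(\ast)$, it then has either no money left or no capacity left. So $f$ is a feasible flow. The clearing state is at least $f$ and satisfies the constraints of (P), so it equals $f$. The profile therefore maximizes the total flow.

**Step 3: no coalition profits.** Let a coalition $C$ deviate, and let $g$ be the new clearing state. Call $v$ a *gainer* if $y_v(g)>y_v(f)$. Only gainers can have higher utility than before, so we may assume that there is one.

Let $v$ be a gainer of highest price. Some edge $e=(u,v)$ has $f_e<g_e\le c_e$. By $(\ast)$ we have $h_u>h_v$, so $u$ is not a gainer. Had $u$ kept its strategy, monotonicity would give

$$
g_e=a_e(y_u(g))\le a_e(y_u(f))=f_e .
$$

Hence $u$ is a member of $C$ whose utility does not increase. ∎

This proves the theorem with polynomial running time, which is how it is formally stated in [1]. The strongly polynomial bound, also obtained in [1], comes next.

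## 4. Step 1 without linear programming

This section is an alternative way to obtain $f$ and $h$. Its only external ingredient is that an integral maximum flow in a network with integral capacities can be computed in strongly polynomial time [11].

**Lemma.** *An integral optimum $f$ of (P) and prices $h$ satisfying $(\ast)$ can be found with at most $n$ maximum-flow computations, each on $n+2$ vertices and at most $2m+n$ arcs, and $O(n(n+m))$ further operations.*

**Proof.** We maintain integral vectors $0\le f\le c$ and $h\ge0$ such that, for every edge $e=(u,v)$ and every vertex $w$,

- (i) $f_e<c_e$ implies $h_u-h_v\ge1$;
- (ii) $f_e>0$ implies $h_u-h_v\le1$;
- (iii) $h_w>0$ implies $s_w(f)\le0$.

These conditions hold initially, with $f=c$ and $h=0$. A vertex has a *deficit* if its balance is negative and a *surplus* if it is positive. An edge $e=(u,v)$ is *tight* if $h_u-h_v=1$.

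On a tight edge, (i) and (ii) allow any value of $f_e$ in $[0,c_e]$. Lowering $f_e$ moves deficit from $u$ to $v$, and raising it moves deficit from $v$ to $u$. Accordingly, let the network $N(f,h)$ contain, for each tight edge, an arc $u\to v$ of capacity $f_e$ and an arc $v\to u$ of capacity $c_e-f_e$.

While some vertex has a deficit, perform the following round.

- **Move.** Send an integral maximum flow in $N(f,h)$ from the deficit vertices to the surplus vertices, with each $w$ supplying or absorbing at most $|s_w(f)|$. Update $f$ accordingly.
- **Raise.** Let $R$ consist of the remaining deficit vertices and all vertices reachable from them by arcs of positive capacity in the updated network. Raise every price in $R$ by 1.

*Invariants.* Move changes only tight edges, and it moves balances towards zero without crossing zero. So it preserves (i)–(iii) and creates no new deficit vertex.

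The set $R$ contains no surplus vertex, since otherwise the flow could be augmented. So Raise preserves (iii). Price differences are integers and change by at most 1, so Raise could violate (i) or (ii) only on a tight edge with exactly one end in $R$. A tight edge leaving $R$ has $f_e=0$, and its price difference becomes 2. A tight edge entering $R$ has $f_e=c_e$, and its price difference becomes 0. In both cases (i) and (ii) still hold.

*Termination.* Suppose $w$ still has a deficit after $n$ rounds. It belonged to $R$ in every round, so $h_w=n$. There are only $n-1$ other vertices, so some $j\in\{0,\dots,n-1\}$ is nobody's price. Let $S=\{v:h_v>j\}$.

By (ii), no flow leaves $S$, and therefore $\sum_{v\in S}s_v(f)\ge0$. But every term of this sum is at most 0 by (iii), and the term of $w$ is negative. This is a contradiction.

*Optimality.* At termination $f$ satisfies the constraints of (P). Condition (iii) gives $h_vs_v(f)=0$ for all $v$, and together with (i) this gives $(\ast)$. Put

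$$
L(x)=\sum_e x_e+\sum_v h_vs_v(x)
=\sum_v h_vb_v+\sum_{e=(u,v)}(1-h_u+h_v)\,x_e .
$$

By (i) and (ii), $f_e=c_e$ wherever the coefficient of $x_e$ is positive, and $f_e=0$ wherever it is negative. Hence every $x$ satisfying the constraints of (P) has

$$
\sum_e x_e\le L(x)\le L(f)=\sum_e f_e . \qquad ∎
$$

All maintained numbers are integers of absolute value at most $n+\sum_v b_v+\sum_e c_e$, so the algorithm is strongly polynomial. Together with Steps 2 and 3, this proves the theorem in full.

## 5. Two by-products

**A fixed member who never gains.** Step 3 shows that if there is any gainer, then some member of $C$ has a higher price than every gainer. Hence:

> *A member of $C$ with the highest price gains no assets under any deviation of $C$.*

This member does not depend on the deviation. So a coalition cannot improve all its members in expectation by a lottery over deviations either.

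The argument uses only that $g\le c$ and that the players outside $C$ follow their strategies. The two-pass rule also makes sense for real assets. The conclusion therefore holds for real-valued or non-monotone deviations, and for any feasible flow of the new profile. This recovers a remark in [1].

**Other welfare functions.** A function $Q$ on profiles is *flow-monotone* [1] if $Q(a')\ge Q(a)$ whenever the clearing state of $a'$ is coordinatewise at least that of $a$ and differs from it.

**Corollary** ([1]). *Every flow-monotone $Q$ is maximized by a strong equilibrium. If $Q$ depends only on the clearing state, this equilibrium can be taken to be a two-pass profile, and so has polynomial size.*

**Proof.** There are finitely many profiles. Let $a$ maximize $Q$, and let $\ell$ be its clearing state. In (P), replace $x\ge0$ by $x\ge\ell$. In the variables $x-\ell$, this is a program of the same form, with supplies $s_v(\ell)\ge0$ and capacities $c-\ell$. So it has an integral optimum $f\ge\ell$ and prices satisfying $(\ast)$.

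As in Step 2, the two-pass profile has clearing state $f$. Step 3 applies to every profile with clearing state $f$, so all such profiles are strong equilibria.

If $f\ne\ell$, the two-pass profile maximizes $Q$ by flow-monotonicity. If $f=\ell$, then $a$ itself is a strong equilibrium. In that case the two-pass profile has the same value as $a$ whenever $Q$ depends only on the clearing state. ∎

The hypothesis for compact representation is implicit in [1] and holds for all the welfare functions considered there. It cannot be omitted. A player with supply $2M$ and two edges of capacity $M$ to sinks has $\binom{2M}{M}$ strategies, all with the same clearing state, and $Q$ could single out any one of them.
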